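\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\LL}[1]{\mathbf{L^{#1}}}
\newcommand{\CC}[1]{\mathbf{C^{#1}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wm}{w_{\min}}
\newcommand{\wM}{w_{\max}}

\begin{document}

\title{Autonomous Vehicles That Can Be Overtaken:\\
A Sharp Threshold for Dissipating Stop-and-Go Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a fleet of autonomous vehicles (AVs) on a ring road. Traffic obeys
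the Two-Phase model with a relaxation term that may make uniform flow
unstable. Each AV acts as a moving flux constraint, so it can be overtaken.
On a two-lane road, suppose that the flow able to pass a stopped AV is smaller
than the flow of the slowest drivers at the mean density. We prove that an
explicit feedback then drives every entropy solution to the uniform flow,
exponentially fast. The initial data and the instability may be arbitrarily
large, and the admissible distance between AVs does not depend on the length
of the ring. One AV is enough if overtaking is limited or the instability is
weak. The threshold is sharp: above it there are relaxation laws with
stop-and-go waves that no fleet can constrain.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35L65, 90B20, 93D15
\end{abstract}

\section{Introduction}

We ask when autonomous vehicles (AVs) can remove stop-and-go waves from
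traffic that is free to overtake them. On a single-lane ring, the experiment
in~\cite{Stern} showed that one controlled car can damp such waves. On a road
with more lanes an AV blocks only part of the flow. The standard macroscopic
description of this situation is a conservation law coupled with an ODE
through a moving flux constraint~\cite{DMG,GGLP}. Garavello and
Marcellini~\cite{GM} extended it to the Two-Phase model of~\cite{CMR} and
proved that the Cauchy problem has a solution for each control of bounded
variation. Our subject is what the controls can achieve.

To let waves sustain themselves we add the usual relaxation term. On the ring
$\T=\R/L\mathbb Z$, the density $\rho\in[0,R]$ and the drivers' parameter
$w\in[\wm,\wM]$ satisfy
\begin{equation}\label{eq:pde}
\left\{
\begin{array}{l}
\partial_t\rho+\partial_x(\rho v)=0,\\[2pt]
\partial_t(\rho w)+\partial_x(\rho w v)=\dfrac{\rho}{\tau}\,\bigl(V_e(\rho)-v\bigr),
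\end{array}
\right.
\qquad v=v(\rho,w)=\min\{V,\,w\psi(\rho)\}.
\end{equation}
Here $V$ is the maximal speed, $\psi$ is decreasing, $\tau>0$, and
$V_e(\rho)=v(\rho,W(\rho))$ is the equilibrium speed. A congested equilibrium
with $W'(\rho)<0$ violates the subcharacteristic condition. It is linearly
unstable, and such instabilities give rise to periodic traveling waves with
shocks~\cite{Flynn,Greenberg,Seibold}.

The $i$-th AV has position $y_i$ and desired speed $u_i$, which is the
control. For $i=1,\dots,n$,
\begin{equation}\label{eq:av}
\left\{
\begin{array}{l}
\dot y_i=\min\{u_i,\ v(t,y_i+)\},\\[2pt]
\rho\,(v-\dot y_i)\big|_{x=y_i}\le F_\alpha(\dot y_i)=\alpha\rho_c\,(V-\dot y_i).
\end{array}
\right.
\end{equation}
The density $\rho_c$ marks the onset of congestion, and $\alpha\in(0,1)$ is
the fraction of the road left open by an AV. A two-lane road corresponds to
$\alpha=1/2$.

Let $\bar\rho$ be the mean density, and assume that the corresponding
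equilibrium is congested. The deciding condition is
\begin{equation}\label{eq:threshold}
F_\alpha(0)<q_{\min}(\bar\rho):=\bar\rho\,v(\bar\rho,\wm).
\end{equation}
For $\alpha\le1/2$ and any nonincreasing $W$, Theorem~\ref{thm:main} shows that
under~\eqref{eq:threshold} a fleet with initial spacing at most $\ell_*\tau$
steers every entropy solution exponentially to the uniform flow. The constant
$\ell_*$ is independent of $L$ and $\tau$, so a fixed penetration rate works on
every ring. The initial data may have any finite total variation and may
contain vacuum and jams. If $\alpha$ is small or the instability is weak, then
$\ell_*=+\infty$ and a single AV suffices. Values $\alpha>1/2$ are covered
under an explicit bound on the instability. Theorem~\ref{thm:sharp} shows
that~\eqref{eq:threshold} is optimal among conditions that do not involve $W$.

The proof has three parts. After a finite time, the road between two AVs
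consists of a gap of constant low density followed by a dense platoon. Next,
we bound each gap from below in terms of the positions of the AVs and the
numbers of cars between them. This bound holds whatever waves are present, and
it allows the fleet to open all the gaps. Finally, once the gaps are open,
platoons interact only through the values of $w$ carried by overtaking cars. We
control this interaction with a weighted superposition of entropies that
behaves like an $\LL P$ norm with $P$ large.

Earlier mathematical results on wave damping by AVs are of a different kind.
For single-lane car-following models,
see~\cite{Cui,DMetal,Zheng} for the linearized dynamics and~\cite{HPT} for local
nonlinear stabilization. For the Aw--Rascle--Zhang system~\cite{AR,Zhang}, the
linearized equations are stabilized by a leading AV in~\cite{YKK} and by
boundary controls in~\cite{YK}. Wave damping on a multi-lane ring is studied
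numerically in~\cite{Kardous}. For moving constraints, the literature concerns
existence~\cite{DMG,GGLP,GM,GP,HLMP}, continuous dependence~\cite{LP} and
interacting bottlenecks~\cite{GDDF}. Boundary stabilization of $2\times2$
systems with small total variation is proved in~\cite{CEGGP}. We know of no
earlier proof that AVs which can be overtaken dissipate waves in a nonlinear
unstable model.

Several tools are borrowed. The entropies are the Two-Phase analogues of those
in~\cite{ADR}. Exponential weights are classical in boundary
control~\cite{BC}. Subtracting the flow that passes a slow vehicle is an idea of
Newell~\cite{Newell}. The correction of the total variation at a constraint goes
back to~\cite{CG} and is used in~\cite{ADR,GM}.

Section~\ref{sec:basic} lists the assumptions and describes the entropies and
the Riemann problem. Section~\ref{sec:control} states the two theorems and
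proves them in five subsections. Some pointwise estimates are deferred to an
appendix.

\section{Assumptions and the Riemann Problem}\label{sec:basic}

We write $z=(\rho,w)$ and
\[
f=\rho v,\qquad \tilde v=w\psi(\rho),\qquad g=V_e(\rho)-v .
\]
A state is \emph{free} if $\tilde v\ge V$ and \emph{congested} if
$\tilde v\le V$. The first three hypotheses below are those of~\cite{GM}. The
fourth is the case of their constraint that does not depend on $w$.

\begin{enumerate}[label=\textbf{(H-\arabic*)},ref=\textup{\textbf{(H-\arabic*)}},align=left]
\item\label{H1} $R>0$ and $0<V<\wm<\wM$.
\item\label{H2} $\psi\in\CC2([0,R];[0,1])$, $\psi(0)=1$, $\psi(R)=0$,
$\psi'<0$ and $(\rho\psi)''\le0$. We define $\rho_c$ by $\wm\psi(\rho_c)=V$.
\item\label{H3} There is $\bar\lambda>0$ such that
$w(\rho\psi)'\le-\bar\lambda$ at all congested states.
\item\label{H4} $F_\alpha(u)=r(V-u)$, where $r=\alpha\rho_c$ and $0<\alpha<1$.
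\item\label{H5} $W\in\CC2([0,R];[\wm,\wM])$ and $(\rho W\psi)'<0$ on
$[\rho_c,R]$.
\item\label{H6} $\alpha(1+\theta)<1$, where
$\theta=\max_{[\rho_c,R]}\bigl|W'\psi/(W\psi)'\bigr|$.
\end{enumerate}

\begin{remark}\label{rmk:twolane}
Let $W\in\CC2([0,R];[\wm,\wM])$ be nonincreasing. Then~\ref{H5} follows
from~\ref{H3}, and $\theta<1$ however steep $W$ is. Hence~\ref{H6} holds for
all $\alpha\le1/2$.
\end{remark}

The flux $f$ is concave in $\rho$, and $z\mapsto(\tilde v,w)$ is bi-Lipschitz.
For $\rho\le\rho_c$ we have $v=V$ and $g=0$.

Fix $u\in[0,V)$. The function $\rho\mapsto f(\rho,w)-u\rho$ equals $(V-u)\rho$
in the free phase and then decreases to $-uR$. So it takes the value
$F_\alpha(u)$ exactly twice: at $r$, and at a congested density
$\hat\rho(w,u)$. The speed $\hat v(w,u)=w\psi(\hat\rho)$ is Lipschitz in
$(w,u)$ by~\ref{H3}, and
\begin{equation}\label{eq:vhat}
u<\hat v=u+r(V-u)/\hat\rho\le u+\alpha(V-u).
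\end{equation}
In the same way, by~\ref{H5}, the equation $\rho(V_e(\rho)-u)=F_\alpha(u)$ has
exactly one root $\rho_u>r$. We set
\[
w_u=W(\rho_u),\qquad v_u=V_e(\rho_u)=\hat v(w_u,u),\qquad a_u=\frac1{\rho_u-r}.
\]
These functions are Lipschitz in $u$, and
$da_u/du=a_u/\bigl(u-(\rho V_e)'(\rho_u)\bigr)\ge c_a$ for some $c_a>0$.

The next lemma measures how an AV converts a variation of $w$ into a variation
of speed.

\begin{lemma}\label{le:reflection}
We have
\[
\left|\frac{\partial\log\hat v}{\partial\log w}\right|
\le b_0:=\frac{\alpha V}{(1-\alpha)V+\bar\lambda}<b:=\frac{\alpha}{1-\alpha}.
\]
\end{lemma}

\begin{proof}
Differentiating $\hat\rho\,(w\psi(\hat\rho)-u)=F_\alpha(u)$, we find that the
derivative equals $-F_\alpha(u)/(\Xi-F_\alpha(u))$, where
$\Xi=-w\hat\rho^2\psi'(\hat\rho)$. The function $-\rho^2\psi'$ is nondecreasing
by~\ref{H2}. Hence
$\Xi\ge-\wm\rho_c^2\psi'(\rho_c)\ge\rho_c(V+\bar\lambda)$ by~\ref{H3}, while
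$F_\alpha(u)\le\alpha\rho_cV$.
\end{proof}

Note that~\ref{H6} is equivalent to $\theta b<1$.

\subsection{Entropies}

For $k\in(0,V]$ let $\varrho_k(w)=\psi^{-1}(k/w)\ge\rho_c$ be the congested
density with speed $k$. For $k<V$ define
\[
\sigma_k=1-\frac{\rho}{\varrho_k(w)},\qquad
\lambda_k=\frac{f(\rho,w)-k\varrho_k(w)}{\rho-\varrho_k(w)},
\]
with $\lambda_k$ extended by continuity. Then $\sigma_k$ has the sign of $v-k$.
Writing $a^\pm=\max\{\pm a,0\}$, we have
\begin{equation}\label{eq:flux}
\lambda_k\sigma_k^\pm=v\,\sigma_k^\pm-(v-k)^\pm .
\end{equation}
By concavity $\lambda_k\le k$, and by~\ref{H3} $\lambda_k<0$ where
$\sigma_k<0$. Moreover
\begin{equation}\label{eq:chord}
rV-f+\lambda_k(\rho-r)=rV-k\varrho_k+\lambda_k(\varrho_k-r).
\end{equation}
If $\rho\ge\rho_c$, concavity gives
$\lambda_k(\varrho_k-\rho_c)\le k\varrho_k-\rho_cV$. Therefore
\begin{equation}\label{eq:chord2}
rV-f+\lambda_k(\rho-r)\le-(\rho_c-r)(V-k)\qquad\text{for }\rho\ge\rho_c .
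\end{equation}

By the chain rule, Lipschitz solutions of~\eqref{eq:pde} satisfy
\begin{align}
\partial_t\bigl(\rho B(w)\bigr)+\partial_x\bigl(\rho vB(w)\bigr)
&=\tau^{-1}\rho B'(w)\,g, && B\in\CC1,\label{eq:E1}\\
\partial_t\sigma_k^\pm+\partial_x(\lambda_k\sigma_k^\pm)
&\le\tau^{-1}\ind_{\{\pm\sigma_k\ge0\}}\,|g\,\partial_w\sigma_k|,
&& k\in(0,V),\label{eq:E2}\\
\partial_t(\rho_c-\rho)^++V\partial_x(\rho_c-\rho)^+&\le0,\label{eq:E3}\\
\partial_t(r-\rho)^++V\partial_x(r-\rho)^+&\le0.\label{eq:E4}
\end{align}
We use these relations as admissibility conditions. If $w$ is constant and
there is no source, \eqref{eq:E2}--\eqref{eq:E4} are Kru\v{z}kov's
inequalities.

\subsection{Classical and Constrained Riemann Solvers}\label{sse:riemann}

In this subsection the source is omitted. We recall the solvers
of~\cite{CMR,GM} in a form suited to our estimates. Fix two states $z_l,z_r$.

\emph{Classical solver.} Put $\rho_m=\varrho_{v_r}(w_l)$ if $v_r<V$, and
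$\rho_m=\min\{\rho_l,\varrho_V(w_l)\}$ if $v_r=V$. Join $\rho_l$ to $\rho_m$ by
the entropy solution of $\partial_t\rho+\partial_xf(\rho,w_l)=0$, whose speeds
are at most $v_r$. Then join $(\rho_m,w_l)$ to $z_r$ by a contact discontinuity
of speed $v_r$. The function $\tilde v$ is monotone in $x$ across the whole
solution. Relations \eqref{eq:E1}--\eqref{eq:E4} hold with $g=0$. For the first
wave this is the scalar theory. At the contact, $v$ is continuous and we
use~\eqref{eq:flux} and the fact that $v=V$ for $\rho\le\rho_c$.

\emph{Constrained solver.} Given $u\in[0,V)$, the AV moves with speed
$\dot y=\min\{u,v_r\}$. Let $\hat v=\hat v(w_l,u)$ and
$\check v=w_l\psi(r)>V$. We denote by $J$ the flux $\rho(v-\dot y)$ at the AV.
\begin{enumerate}
\item Suppose $\tilde v_l<\check v$ and $\tilde v_r>\hat v$. Then $\dot y=u$.
Left of the AV we use the classical solution from $z_l$ to $(\hat\rho,w_l)$.
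Right of it we use the one from $(r,w_l)$ to $z_r$. The chord of $f(\cdot,w_l)$
between $r$ and $\hat\rho$ has slope $u$, so by concavity all waves lie on the
correct side. Here $J=F_\alpha(u)$ and $w$ is continuous at the AV, and both
traces of $\rho$ are at least $r$. Thus~\eqref{eq:E1} and~\eqref{eq:E4} hold
across the AV.
\item Otherwise we use the classical solution. If $v_r\le u$, the right trace
at the AV is $z_r$ and $J=0$. If $v_r>u$, the right trace has speed at least
$v_r$, and $J$ is the Godunov flux of $f(\rho,w_l)-u\rho$ between $\rho_l$ and
$\rho_m$. Since $\rho_l\le r$ or $\rho_m\ge\hat\rho$, this flux is at most
$F_\alpha(u)$.
\end{enumerate}
In both cases the right trace satisfies either $v=\dot y$ or $v>u=\dot y$.
By~\eqref{eq:flux},
\begin{equation}\label{eq:trace}
0\le J\le F_\alpha(\dot y),\qquad
\bigl[(\lambda_k-\dot y)\sigma_k^-\bigr](y+)=-(k-\dot y)^+\quad\text{for }0<k<u .
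\end{equation}

\section{The Control Problem}\label{sec:control}

We identify functions on $\T$ with periodic functions on $\R$, and we set
$y_{i+n}=y_i+L$ and $\ell_i=y_{i+1}-y_i$.

\begin{definition}\label{def:sol}
A pair $(z,y)$ is an \emph{entropy solution} of \eqref{eq:pde}--\eqref{eq:av}
with measurable controls $u_i$, valued in $[0,V]$, if:
\begin{enumerate}
\item $z$ takes values in $[0,R]\times[\wm,\wM]$, the map $t\mapsto z(t)$ is
locally Lipschitz into $\LL1(\T)$, $\tv\,z(t)$ is locally bounded, and each
$y_i$ is Lipschitz;
\item \eqref{eq:E1} and~\eqref{eq:E4} hold in distributions on the whole ring;
\item \eqref{eq:E2} and~\eqref{eq:E3} hold in distributions away from the
curves $y_i$;
\item \eqref{eq:av} holds for a.e.\ $t$.
\end{enumerate}
\end{definition}

By point 2, the two traces of $\rho B(w)(v-\dot y_i)$ at $y_i$ agree. For $B=1$
we call their value $J_i$. Imposing~\eqref{eq:E4} across the AVs forbids a jump
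from a queue down to a density below $r$, which would leave part of the
available capacity unused.

Fix $\bar\rho$ with $0<V_e(\bar\rho)<V$ and assume~\eqref{eq:threshold}. Set
\begin{gather*}
\bar a=\frac1{\bar\rho-r},\qquad M=(\bar\rho-r)L,\qquad
\bar u=\bar a\,\bigl(\bar\rho V_e(\bar\rho)-rV\bigr),\\
u_\flat=\frac{\bar a}3\,\bigl(q_{\min}(\bar\rho)-rV\bigr),\qquad
u_\sharp=\frac{\bar u+V}2 .
\end{gather*}
Then $0<3u_\flat\le\bar u<u_\sharp<V$ and $\rho_{\bar u}=\bar\rho$. Choose
$\rho_*\in(\bar\rho,R)$ so close to $\bar\rho$ that $a_*=1/(\rho_*-r)$
satisfies
\begin{equation}\label{eq:astar}
u_*:=a_*\bigl(q_{\min}(\rho_*)-rV\bigr)>2u_\flat,\qquad
\bar a-a_*\le c_a(\bar u-u_\flat).
\end{equation}
The feedback depends on gains $\beta,\kappa>0$ and on times $T_1<T_2<T_3$. With
$e(t)=\exp(-\kappa(t-T_3)^+)$, define
\[
U(t)=\bar u-(\bar u-u_\flat)e(t),\qquad
a(t)=\bar a-(\bar a-a_*)e(t),\qquad
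H(t)=L-a(t)M=H_*e(t),
\]
where $H_*=L-a_*M\in(0,L)$. By~\eqref{eq:astar}, $a(t)\ge a_{U(t)}$. The
\emph{margin} of the $i$-th AV is
\begin{equation}\label{eq:margin}
d_i(t)=\min_{i<j\le i+n}\left[y_j-y_i-a(t)\int_{y_i}^{y_j}(\rho-r)\,dx\right]\le H(t).
\end{equation}
Of the current state, it uses only the positions of the AVs and the numbers of
cars between them. The feedback is
\begin{equation}\label{eq:feedback}
u_i(t)=
\begin{cases}
0,&t<T_1,\\
\beta\,d_i(t)^+,&T_1\le t<T_2,\\
U(t)+\beta\,d_i(t)^+,&t\ge T_2 .
\end{cases}
\end{equation}
We always take $\beta H_*\le\min\{u_\flat,u_\sharp-\bar u\}$. Then
$u_i\le u_\sharp$ at all times, and $u_i\le2u_\flat$ up to time $T_3$. A
\emph{closed-loop solution} is an entropy solution with all $\ell_i>0$ whose
controls are given by~\eqref{eq:feedback}.

\begin{theorem}\label{thm:main}
Assume \ref{H1}--\ref{H6}, $0<V_e(\bar\rho)<V$ and
$F_\alpha(0)<q_{\min}(\bar\rho)$. There is $\ell_*\in(0,+\infty]$ with the
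following property. For all $L,\tau>0$ and $n\ge1$ one can choose
$\beta,\kappa,T_1,T_2,T_3$ and $C$ so that, for every $z_0\in\BV(\T)$ with mean
density $\bar\rho$ and all initial positions with
\[
0<\ell_i(0)\le\ell_*\tau,\qquad i=1,\dots,n,
\]
a closed-loop solution exists on $[0,+\infty)$, and every such solution
satisfies
\begin{equation}\label{eq:decay}
\|\rho(t)-\bar\rho\|_{\LL1}+\|w(t)-W(\bar\rho)\|_{\LL1}
+\max_i|u_i(t)-\bar u|\le Ce^{-\kappa t},\qquad t\ge0 .
\end{equation}
Moreover $\ell_*=+\infty$, so that one AV suffices on every ring, in each of the
following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\alpha$ is small enough, the other data being fixed;
\item $\delta_W:=\wM-\wm+\max|W'|$ is small enough, for fixed
$V,\wm,\psi,\alpha,\bar\rho$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Assume \ref{H1}--\ref{H4}, $\bar\rho\in(\rho_c,R)$ and
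$(\rho\psi)''(\bar\rho)<0$. Let $W$ satisfy~\ref{H5} and
\begin{equation}\label{eq:above}
W'(\bar\rho)<0,\qquad \bar\rho\,V_e(\bar\rho)<F_\alpha(0).
\end{equation}
Then, for all $L,\tau>0$, there is a nonconstant traveling wave on $\T$ with
mean density $\bar\rho$ that is an entropy solution for any number of AVs, any
initial positions and any controls.

If $F_\alpha(0)>q_{\min}(\bar\rho)$, there is a decreasing $W$ that satisfies
\ref{H5}, \ref{H6} and~\eqref{eq:above}.
\end{theorem}

For example, let $\psi=1-\rho$, $V=1$, $\wm=3$ and $\alpha=1/2$. Then
$\rho_c=2/3$, and the threshold is the mean density
$\bar\rho=(3+\sqrt5)/6\approx0.87$.

\begin{remark}
The threshold is sharp over the class of relaxation laws. For one given
unstable $W$, the theorems leave open the range
$q_{\min}(\bar\rho)\le F_\alpha(0)\le\bar\rho V_e(\bar\rho)$. We do not know
whether~\ref{H6} or a finite $\ell_*$ is ever necessary, and the rate $\kappa$,
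which depends on $L$, $\tau$ and $n$, is not optimized. Uniqueness is neither
proved nor used: \eqref{eq:decay} holds for all closed-loop solutions, and
Theorem~\ref{thm:sharp} exhibits a solution that never converges.
\end{remark}

We often use the following formula. Let $\eta,Q$ be Lipschitz functions of $z$
such that $\partial_t\eta+\partial_xQ\le\Sigma\in\LL\infty$ between $y_i$ and
$y_{i+1}$. For every Lipschitz $\Phi\ge0$, in distributions in $t$,
\begin{equation}\label{eq:green}
\begin{split}
\frac{d}{dt}\int_{y_i}^{y_{i+1}}\Phi\eta\,dx
\le{}&\int_{y_i}^{y_{i+1}}\bigl(\eta\,\partial_t\Phi+Q\,\partial_x\Phi+\Phi\Sigma\bigr)dx\\
&+\bigl[\Phi(Q-\dot y_i\eta)\bigr](y_i+)-\bigl[\Phi(Q-\dot y_{i+1}\eta)\bigr](y_{i+1}-).
\end{split}
\end{equation}
It follows by cutting $\Phi$ off near the two curves, since $z(t)$ has one-sided
limits. For a balance law it is an equality, and $\Phi$ may have any sign.

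\subsection{Local Existence}

\begin{proposition}\label{prop:local}
Let $z_0\in\BV(\T)$, $\ell=\min_i\ell_i(0)>0$ and $0<T\le\ell/(2V)$. Let
$\mathcal U_i:[0,T]\times\R^n\times\LL1(\T;[0,R])\to[0,u_\sharp]$ be Lipschitz
on bounded sets. Then there is an entropy solution on $[0,T]$ with these initial
data and with $u_i(t)=\mathcal U_i(t,y(t),\rho(t))$.
\end{proposition}

\begin{proof}
We use Glimm's scheme~\cite{Glimm} on a mesh attached to the AVs.

\emph{Step 1: the scheme.} Split each $[y_i,y_{i+1}]$ into $N$ equal intervals,
and start from point values of $z_0$. All nodes will have speeds in $[0,V]$, so
$\ell_i\ge\ell/2$ on $[0,T]$. Take $\Delta t$ to be a fixed small multiple of
$1/N$, so that waves from adjacent nodes do not meet within one step. At each
step we do the following.
\begin{enumerate}
\item Evaluate the controls. Apply the constrained solver at the AVs and the
classical solver at the other nodes, for a time $\Delta t$.
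\item Replace $z$ on each mesh interval by its value at one point. The relative
position of this point is uniformly distributed, independently at each step.
\item Replace $w$ by $w+\Delta t\,g/\tau$.
\end{enumerate}
For $\Delta t\le\tau$ the last map is nondecreasing in $w$. It preserves
$[\wm,\wM]$ because $g(\rho,\wm)\ge0\ge g(\rho,\wM)$.

\emph{Step 2: total variation.} Let $\mathcal V$ be the sum of the absolute
jumps of $\tilde v$ at the ordinary nodes, plus the following term for each AV:
\[
\mathcal J(\tilde v_l,\tilde v_r)=\min\bigl\{|\tilde v_l-\tilde v_r|,\
|\tilde v_l-\hat v|+|\check v-\tilde v_r|-(\check v-\hat v)\bigr\}.
\]
The function $\mathcal J$ is bounded, $1$-Lipschitz in each argument, and
Lipschitz in the parameters $(w_l,u_i)$. Its two entries exceed
$\tilde v_l-\tilde v_r$ by $2(\tilde v_r-\tilde v_l)^+$ and by
$2(\hat v-\tilde v_l)^++2(\tilde v_r-\check v)^+$, respectively. So the minimum
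is the second entry in case 1 of the constrained solver, and the first entry in
case 2. Recall that $\tilde v$ is monotone in each classical solution. In both
cases it follows that the variation of $\tilde v$ on the two sides of the AV,
plus $\mathcal J$ of its traces, is at most
$\mathcal J(\tilde v_l,\tilde v_r)$. Hence operations 1 and 2 do not increase
$\mathcal V$ if the parameters $(w_l,u_i)$ are kept frozen.

Let $\mathcal W$ be the sum of the absolute jumps of $w$, with weight $1+j/N$ at
the $j$-th node after an AV, $0\le j<N$. In operations 1 and 2 each jump of $w$
moves by at most one node, and a jump at an AV never moves left. The value
$w_l$ at an AV changes only when a jump arrives from the node $N-1$, and that
jump loses weight $1-1/N$. So these operations change $\mathcal W$ by at most
$\mathcal W/N-\sum_i|\Delta w_l|$.

For a large constant $C_*$, the functional
$\Upsilon=\mathcal V+C_*(1+\mathcal W)$ is comparable with $1+\tv\,z$, and the
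decrease of $C_*\mathcal W$ pays for the change of the parameters $w_l$. In one
step, $z$ changes by $O(\Delta t)\Upsilon$ in $\LL1$, so the controls change by
$O(\Delta t)\Upsilon$. Operation 3 also costs $O(\Delta t)\Upsilon$, since $g$
is Lipschitz. Thus $\Upsilon$ grows by a factor $1+O(\Delta t)$ per step. The
total variation is therefore bounded on $[0,T]$, uniformly in $N$ and in the
random choices.

\emph{Step 3: the limit.} Fix a Lipschitz function $\eta(z)$ and a test
function. We allow functions $\phi(t,x)$, and also functions
$\phi(t,x-y_i(t))$ supported in $0\le x-y_i<\ell/2$ that need not vanish at the
AV. Consider the total error caused by sampling in the weak formulation for
$\eta$. Replacing $\phi$ by its mean on each mesh interval changes this error
by $O(1/N)$. What remains is a sum of $O(N)$ martingale differences of size
$O(1/N)$. The error thus has mean square $O(1/N)$, and tends to zero almost
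surely along $N=2^p$.

Fix random choices for which this holds for countable dense sets of test
functions, of functions $B$ and of values $k$. By Helly's theorem, along a
subsequence $z^N\to z$ a.e.\ and in $\LL1(\T)$ uniformly in time. Also
$y^N\to y$ and $u^N\to u=\mathcal U(t,y,\rho)$ uniformly, and
$\dot y^N\rightharpoonup\dot y$. Point 1 of Definition~\ref{def:sol} holds.

Operation 3 produces the source in~\eqref{eq:E1}. It increases $\sigma_k^\pm$ by
at most
\[
\tau^{-1}\Delta t\,\bigl(|g\,\partial_w\sigma_k|+C\Delta t\bigr)\,
\ind_{\{\pm\sigma_k\ge-C\Delta t\}} .
\]
Points 2 and 3 now follow from Subsection~\ref{sse:riemann} and Fatou's lemma,
which also extends~\eqref{eq:E2} to every $k$.

For point 4 we use~\eqref{eq:trace} with test functions of the second kind. We
let $N\to\infty$ and then shrink their support to the AV. Since $F_\alpha$ is
affine and $\dot y\mapsto(k-\dot y)^+$ is convex, for a.e.\ $t$ and all rational
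$k\in(0,u_i(t))$ we obtain
\[
0\le J_i\le F_\alpha(\dot y_i),\qquad
\bigl[(\lambda_k-\dot y_i)\sigma_k^-\bigr](y_i+)\le-(k-\dot y_i)^+ .
\]
Clearly $0\le\dot y_i\le u_i$. The first relation gives $\dot y_i\le v(y_i+)$,
also at vacuum, where $v=V$. If $\dot y_i<k<u_i$, the second relation forces
$v(y_i+)<k$. Hence $\dot y_i=v(y_i+)$ whenever $\dot y_i<u_i$, which
proves~\eqref{eq:av}.
\end{proof}

\subsection{Gaps and Platoons}

In this subsection and the next, $(z,y)$ is an entropy solution with mean
density $\bar\rho$, with all $\ell_i>0$ and all $u_i\le u_\sharp$. Constants
never depend on the solution.

Let $\nu$ be a Lipschitz function on the upper half plane with
\[
\partial_x\nu=\rho-r,\qquad\partial_t\nu=rV-f .
\]
It counts the cars in excess of the flow that can always overtake. We have
$\nu(t,x+L)=\nu(t,x)+M$. Put $\nu_i(t)=\nu(t,y_i(t))$ and
$m_i=\nu_{i+1}-\nu_i$. The flux constraint reads
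\begin{equation}\label{eq:nui}
\dot\nu_i=F_\alpha(\dot y_i)-J_i\ge0 .
\end{equation}

\begin{lemma}\label{le:structure}
Let $T_0=2L/(V-u_\sharp)$. For $t\ge T_0$ there are continuous functions
$h_i(t)\in[0,\ell_i(t)]$ such that
\[
\rho=r\ \text{ a.e.\ on }(y_i,y_i+h_i),\qquad
\rho\ge\rho_c\ \text{ a.e.\ on }(y_i+h_i,y_{i+1}).
\]
For a.e.\ $t$ with $h_i(t)>0$ we have $\dot y_i=u_i$ and $\dot\nu_i=0$.
\end{lemma}

We call these two intervals the $i$-th \emph{gap} and the $i$-th
\emph{platoon}.

\begin{proof}
Consider the lines of speed $V$. Along almost every such line, $\nu$ has
derivative $\rho(V-v)$, which vanishes where $\rho<\rho_c$.

By~\eqref{eq:E4}, $(r-\rho)^+$ is nonincreasing along almost every line. So, for
a.e.\ $(t,x)$ with $\rho(t,x)<r$, the function $\nu$ is constant on the backward
line through $(t,x)$. If $t>T_0$, this line meets $y_j$ at a time $t'$ and
$y_{j+n}$ at a later time $t''$, for some $j$. Then
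$\nu_j(t')=\nu_j(t'')+M$, contradicting~\eqref{eq:nui}. Hence $\rho\ge r$ for
$t>T_0$.

Now take $t>T_0$ and $x\in(y_i,y_{i+1})$ with $\rho(t,x)<\rho_c$. The backward
line meets $y_i$ at a time $t'>0$. By~\eqref{eq:E3}, for almost every such point
$\rho<\rho_c$ on the segment in between. Thus
$\nu(t,x)=\nu_i(t')\le\nu_i(t)$. Since $\rho\ge r$, this means $\rho=r$ on
$(y_i,x)$.

The decomposition follows for a.e.\ $t$, and by $\LL1$ continuity for all
$t\ge T_0$. The formula
$h_i=(\rho_c-r)^{-1}\int_{y_i}^{y_{i+1}}(\rho_c-\rho)^+dx$ shows that $h_i$ is
continuous. If $h_i>0$, the right trace at $y_i$ has $\rho=r$ and $v=V$, which
gives the last assertion.
\end{proof}

The next estimate is the reason for the definition~\eqref{eq:margin}. It
requires no smallness of the waves. Put $\pi_i=y_i-a_*\nu_i$, so that
$\pi_{i+n}=\pi_i+H_*$, and fix
\[
\epsilon_*=u_*-2u_\flat,\qquad T_1=T_0+2L/\epsilon_* .
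\]

\begin{lemma}\label{le:gap}
Let $t\ge T_1$ and suppose that all $u_j\le2u_\flat$ on $[0,t]$. Then
\[
h_i(t)\ge\min_{j>i}\pi_j(t)-\pi_i(t).
\]
\end{lemma}

\begin{proof}
Let $k=v(\rho_*,\wm)\in(0,V)$. Then $\varrho_k(w)\ge\rho_*$ for all $w$, and
$\rho_*(k-u_*)=r(V-u_*)>0$. Define $Z=x-a_*\nu-2u_\flat t$.
By~\eqref{eq:chord},
\begin{equation}\label{eq:Z1}
\partial_tZ+\lambda_k\partial_xZ
=\epsilon_*+a_*(\varrho_k-\rho_*)(k-\lambda_k)\ge\epsilon_* .
\end{equation}
The concave function $\rho\mapsto f-rV-u_*(\rho-r)$ vanishes at $r$, and at
$\varrho_k$ it equals $(\varrho_k-\rho_*)(k-u_*)\ge0$. So it is at least
$-C_1\sigma_k^-$ on $[r,R]$, for some $C_1>0$. Consequently, after time $T_0$,
\begin{equation}\label{eq:Z2}
(\rho-r)\partial_tZ+(f-rV)\partial_xZ=f-rV-2u_\flat(\rho-r)
\ge\epsilon_*(\rho-r)-C_1\sigma_k^- .
\end{equation}

Take $\delta=\epsilon_*/(2C_1)$. For large $N$ define
\[
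Y=\int_{y_i}^{+\infty}e^{-NZ}\bigl(\sigma_k^-+\delta(\rho-r)\bigr)\,dx,
\qquad
X=\sum_{j>i}e^{-NZ_j},\qquad Z_j=\pi_j-2u_\flat t .
\]
Both are finite because $H_*>0$. By~\eqref{eq:nui} each $Z_j$ is nonincreasing,
so $X$ is nondecreasing.

Apply~\eqref{eq:green} with $\Phi=e^{-NZ}$ on each $(y_j,y_{j+1})$, $j\ge i$.
The source in~\eqref{eq:E2} is at most $C(\rho-r)$, because $\sigma_k\le0$
implies $\rho\ge\rho_c$. The flux at $y_j+$ is
$(\lambda_k-\dot y_j)\sigma_k^--\delta\dot\nu_j\le0$, and the flux at
$y_{j+1}-$ is bounded. By \eqref{eq:Z1} and~\eqref{eq:Z2}, for large $N$,
\[
\dot Y\le-\tfrac12N\epsilon_*Y+CX,
\]
with $C$ independent of $N$. Since $\partial_xZ\le1$, we have
$Y(T_0)\le Ce^{NL}X(T_0)$. By the choice of $T_1$,
\[
Y(t)\le CX(t)\le C\exp\Bigl(-N\min_{j>i}Z_j(t)\Bigr).
\]
Letting $N\to\infty$, we find $Z\ge\min_{j>i}Z_j$ on the $i$-th platoon. If the
platoon is not empty, we evaluate this at its left end, where $Z=Z_i+h_i$. If it
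is empty, then $h_i=\ell_i=\pi_{i+1}-\pi_i$.
\end{proof}

\subsection{Decay Estimates}\label{sse:decay}

By~\ref{H6} we may fix $\theta_1>\theta$ with $\theta_1b<1$. Fix compact
intervals $I_0,I_1$ with
\[
[u_\flat,\ u_\sharp+\alpha(V-u_\sharp)]\subset I_0\subset\operatorname{int}I_1,
\qquad I_1\subset(0,V).
\]
Let $G$ be a Lipschitz function on $[0,V]$ with $G'(k)=1/k$ on $I_0$ and
\begin{equation}\label{eq:K}
G'=\frac1{\min I_1}+\frac{\log(\wM/\wm)}{\theta_1\operatorname{dist}(I_0,\partial I_1)}
\qquad\text{outside }I_0 .
\end{equation}
For a reference speed $u\in[u_\flat,\bar u]$ and an even integer $P\ge4$, define
\begin{gather*}
S(k)=|G(k)-G(v_u)|,\qquad s=S(v),\qquad\omega=\log(w/w_u),\\
E=\int_0^VE_k\,dk,\qquad
E_k=S(k)^{P-2}\bigl(\ind_{\{k>v_u\}}\sigma_k^++\ind_{\{k<v_u\}}\sigma_k^-\bigr).
\end{gather*}
Note that $E_k=0$ unless $k$ lies between $v_u$ and $v$. The pointwise
properties of these functions are collected in Lemma~\ref{le:pointwise}, which
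also defines the constants $c_0,C_0$ used below.

Roughly, a speed perturbation of size $s$ sustains a perturbation of $\log w$
of size at most $\theta_1s$. An AV converts the latter into a speed perturbation
of size at most $b\theta_1s$. A large $P$ makes the factor $(\theta_1b)^P$
dominate all other constants.

\begin{proposition}\label{prop:lyapunov}
There are an even $P\ge4$ and $\ell_*\in(0,+\infty]$, independent of $L,\tau,n$,
and constants $\gamma,C_2>0$ with the following property. Consider a time
interval after $T_0$ on which
\[
h_i>0,\qquad u_i\in[u_\flat,u_\sharp],\qquad m_i\le R\ell_*\tau\qquad\text{for all }i,
\]
and let $u(t)\in[u_\flat,\bar u]$ be Lipschitz. Then there is a continuous
function $D(t)\in[0,C_2]$ such that
\begin{gather}
\dot D\le-\gamma D+C_2\Bigl(|\dot u|+\max_i|u_i-u|\Bigr)^P,\label{eq:D1}\\
\int_{\T\cap\{\rho>r\}}|\rho-\rho_u|\,dx+\int_\T|w-w_u|\,dx
+\max_i|h_i-\ell_i+a_um_i|\le C_2D^{1/P}.\label{eq:D2}
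\end{gather}
In cases \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:main},
$\ell_*=+\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: parameters.} We choose $P$ and positive numbers
$\epsilon,\mu_1,A$ such that, with $\mu_2=\min\{\mu_1,\,c_0/(8rV)\}$,
\begin{align}
c_0\mu_1&\ge2C_0(\theta_1+\epsilon)P^3, &
c_0A\mu_1&=8RC_0P^4\theta_1^P,\label{eq:par1}\\
24C_0A&\le\rho_cc_0\,\epsilon^{P-1}, &
6C_0A\mu_1b^P&\le\mu_2\,r(V-u_\sharp).\label{eq:par2}
\end{align}
To do so, take $\epsilon=1$ and require $\mu_1\ge1$. Then
$\mu_2\ge\min\{1,c_0/(8\rho_cV)\}$. Since $b=r/(\rho_c-r)$, the last condition
holds as soon as $P^4(\theta_1b)^{P-1}$ is small enough, and we fix $P$
accordingly. We then take $\mu_1$ large and define $A$ by the equality. Finally
we set
\[
\ell_*=\frac1{R(\mu_1-\mu_2)}\in(0,+\infty].
\]

In case (i), Lemma~\ref{le:pointwise} lets us choose $P$ and $\mu_1$
independently of small $\alpha$. Thus $\mu_2=\mu_1$ when $r$ is small. In case
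(ii) we take $\theta_1=2\theta+\delta_W$, which tends to zero with $\delta_W$,
while $c_0,C_0$ stay fixed. We then choose instead $P=4$,
$\mu_1=\mu_2=c_0/(8rV)$ and $\epsilon=c_0\mu_1/(4C_0P^3)$. Conditions
\eqref{eq:par1}--\eqref{eq:par2} hold for small $\theta_1$.

\emph{Step 2: the functional.} By Lemma~\ref{le:structure}, $\dot y_i=u_i$ and
all $\nu_i,m_i$ are constant. On $(y_i,y_{i+1})$ put $m=\nu-\nu_i\in[0,m_i]$ and
\[
\varphi=A\bigl(e^{\mu_1m/\tau}-e^{-\mu_1m_i/\tau}\bigr),\qquad\chi=e^{\mu_2m/\tau}.
\]
The platoon is the set $\{m>0\}$. Since $(\mu_1-\mu_2)m_i\le\tau$,
\begin{equation}\label{eq:weights}
\chi\le e^{\mu_1m/\tau}\le3\chi,\qquad
\varphi(m_i)\le2A\bigl(e^{\mu_1m_i/\tau}-1\bigr)
\le6A\frac{\mu_1}{\mu_2}\bigl(\chi(m_i)-1\bigr).
\end{equation}
The function $\zeta=\bar a(\nu-\nu_1)-(x-y_1)$ is Lipschitz and $L$-periodic,
and $|\zeta|\le L$. For a small $\vartheta\in(0,1/(2L)]$ define
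\[
D=\int_{\T\cap\{m>0\}}\varphi E\,dx+\int_\T(\chi+\vartheta\zeta)\,\rho\,\omega^P\,dx .
\]
Note that $\chi/2\le\chi+\vartheta\zeta\le2\chi$.

To differentiate the first integral, we apply~\eqref{eq:green} to
$\sigma_k^\pm$ with the Lipschitz weight
\[
\varphi\,\min\{1,m/\delta\}\,\Bigl(\bigl(G(k)-G(v_{u(t)})\bigr)^\pm\Bigr)^{P-2},
\]
integrate in $k$, and let $\delta\to0$. The weight vanishes on the gaps. On the
platoons, \eqref{eq:chord2} gives
\begin{equation}\label{eq:transport}
\partial_tm+\lambda_k\partial_xm\le-(\rho_c-r)(V-k).
\end{equation}
So the derivative of the cutoff gives a nonpositive term, which we discard.

For the second integral we use~\eqref{eq:E1}. This is allowed because $\omega^P$
is a polynomial in $\log w$ whose coefficients are Lipschitz in $t$. We also use
\[
(\partial_t+v\partial_x)m=r(V-v),\qquad
(\partial_t+v\partial_x)\zeta=\bar a\,r(V-v)-v+u_1 .
\]
We first estimate the terms that do not contain $\dot u$.

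\emph{Step 3: interior terms.} Consider a platoon. By~\eqref{eq:transport},
\eqref{eq:A1} and~\eqref{eq:A3}, the integrand produced by the first integral,
multiplied by $\tau$, is at most
\[
Ae^{\mu_1m/\tau}\Bigl(-\frac{c_0\mu_1}{P^3}s^P
+C_0(\theta_1+\epsilon)s^P+C_0\epsilon^{1-P}\omega^P\Bigr)
\le\chi\Bigl(-4RC_0P(\theta_1s)^P+\frac{\rho_cc_0}8\,\omega^P\Bigr).
\]
Here we used \eqref{eq:par1}--\eqref{eq:weights}. Take $\vartheta$ so small that
$\vartheta\tau V(\bar ar+1)\le c_0/8$. By~\eqref{eq:A4} and
$\mu_2rV\le c_0/8$, the corresponding quantity for the second integral is at
most
\[
\rho\chi\Bigl(-\frac{c_0}4\,\omega^P+2C_0P(\theta_1s)^P\Bigr).
\]
Since $\rho_c\le\rho\le R$, the sum is at most $-c(s^P+\omega^P)$ for some
$c>0$. On a gap we have $g=0$ and $v=V$, and the only term is
$-\vartheta r(V-u_1)\omega^P\le-c\,\omega^P$.

\emph{Step 4: terms at the AVs.} At $y_{i+1}$ the function $\zeta$ is
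continuous, while $\chi$ drops from $\chi(m_i)$ to $1$. If $m_i=0$ there is no
contribution. Otherwise the left trace has $\rho\ge\rho_c$ and
$J_{i+1}=F_\alpha(u_{i+1})$, so its speed is $\hat v(w,u_{i+1})$. This lies in
$I_0$ by~\eqref{eq:vhat}. Lemma~\ref{le:reflection} gives
$s\le b_0|\omega|+C|u_{i+1}-u|$, and hence
\[
s^P\le b^P\omega^P+C|u_{i+1}-u|^P .
\]
By~\eqref{eq:A1}, \eqref{eq:weights} and~\eqref{eq:par2}, the total contribution
is at most
\[
C_0\varphi(m_i)s^P-\bigl(\chi(m_i)-1\bigr)r(V-u_\sharp)\,\omega^P\le C|u_{i+1}-u|^P .
\]

\emph{Step 5: conclusion.} For $k$ between $v_u$ and $v$ we have
$|\sigma_k|\le Cs$, and $|v-v_u|\le Cs$. So the terms containing $\dot u$ are
bounded by $C|\dot u|\int_\T(s^{P-1}\ind_{\{m>0\}}+|\omega|^{P-1})\,dx$. Young's
inequality yields
\[
\dot D\le-c\int_\T\bigl(s^P\ind_{\{m>0\}}+\omega^P\bigr)dx
+C\Bigl(|\dot u|+\max_i|u_i-u|\Bigr)^P .
\]
The weights are bounded because $m_i\le M$. Thus $D$ is bounded by a constant
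times the last integral, and~\eqref{eq:D1} follows. The function $D$ is bounded,
and it is continuous because $z$ is continuous in $\LL1$ and $h_i$ is
continuous.

Since $\rho\ge r$, we have $\int_\T\omega^Pdx\le CD$. The $i$-th platoon has
length at most $Cm_i$, and on it $\varphi\ge cm_i$ and $E\ge cs^P$. By H\"older's
inequality, with integrals over this platoon,
\[
\Bigl(\int s\,dx\Bigr)^P\le Cm_i^{P-1}\int s^P\,dx\le CD .
\]
Together with~\eqref{eq:A2}, this bounds the first two terms of~\eqref{eq:D2}.
For the third we use
$m_i=(\ell_i-h_i)(\rho_u-r)+\int_{y_i+h_i}^{y_{i+1}}(\rho-\rho_u)\,dx$.
\end{proof}

\subsection{Convergence to the Uniform Flow}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\ell_*$ from Proposition~\ref{prop:lyapunov}, $T_1$ from
Lemma~\ref{le:gap}, and $T_2=T_1+2nL/(\beta H_*)$. We fix $\beta,\kappa,T_3$ in
Step 2. Consider any closed-loop solution; the statements below refer to the
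times at which it is defined. On $[T_1,T_3]$ we have
$d_i=\min_{j>i}\pi_j-\pi_i$, and Lemma~\ref{le:gap} gives
\begin{equation}\label{eq:protected}
h_i\ge d_i\qquad\text{on }[T_1,T_3].
\end{equation}

\emph{Step 1: all gaps open before $T_2$.} Let $t\in[T_1,T_2]$. If $d_i>0$,
then~\eqref{eq:protected} and Lemma~\ref{le:structure} give $\dot\nu_i=0$ and
$\dot\pi_i=\dot y_i=\beta d_i$. If $d_i\le0$, then $\dot y_i=0$ and
$\dot\pi_i\le0$. Put $\Pi_i=\min_{j\ge i}\pi_j$. Then
\[
d_i=\Pi_{i+1}-\pi_i,\qquad d_i^+=\Pi_{i+1}-\Pi_i,\qquad\sum_{i=1}^nd_i^+=H_* .
\]
For a.e.\ $t$ we have $\dot\Pi_i=\dot\pi_j$, where $j$ is the largest index
attaining the minimum. This index has $d_j>0$, and $j=i$ when $d_i>0$. Therefore
$\dot\Pi_i\ge\beta d_i^+$. In particular $\dot d_i\ge-\beta d_i^+$, so a positive
margin stays positive.

The mean of $\Pi_{i+1},\dots,\Pi_{i+n}$ grows at rate at least $\beta H_*/n$,
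and it lies in $[\Pi_{i+1},\Pi_{i+1}+H_*]$. Hence
\[
\Pi_{i+1}(T_2)-\Pi_{i+1}(T_1)\ge2L-H_*>L .
\]
Also $d_i(T_1)\ge-a_*M>-L$. If we had $d_i\le0$ on all of $[T_1,T_2]$, then
$\pi_i$ would be nonincreasing and we would get $d_i(T_2)>0$. So
$d_i(T_2)>0$ for every $i$.

Next we bound the masses. Let $t_{i+1}=\inf\{t\ge T_1:d_{i+1}(t)>0\}$. The AV
with index $i+1$ is at rest until $t_{i+1}$, so
$m_i(t_{i+1})\le R\ell_i(t_{i+1})\le R\ell_i(0)$. On $[t_{i+1},T_2]$,
$\nu_{i+1}$ is constant and $\nu_i$ is nondecreasing. Thus
\[
m_i(T_2)\le R\ell_*\tau .
\]

\emph{Step 2: the gaps stay open.} Let $[T_2,T^*)$ be the maximal interval on
which all $h_i$ and $d_i$ are positive. On it, $\dot y_i=u_i$ and the $m_i$ are
constant. All the terms $\ell_i-am_i\ge d_i$ are positive, so
$d_i=\ell_i-am_i$ and
\begin{equation}\label{eq:pursuit}
\dot d_i=\beta(d_{i+1}-d_i)-\dot a\,m_i,\qquad\sum_{i=1}^nd_i=H .
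\end{equation}
Up to time $T_3$ we have $\dot a=0$, hence $\dot d_i\ge-\beta d_i$.
By~\eqref{eq:protected}, no $d_i$ or $h_i$ vanishes on $[T_2,T_3]$.

Let $X$ be the Euclidean norm of $(d_i-H/n)_{1\le i\le n}$, so that
$X(T_2)\le H_*$. If $n=1$, then $X=0$. If $n\ge2$, put
$\beta_n=\beta(1-\cos(2\pi/n))$. Diagonalizing the cyclic shift
in~\eqref{eq:pursuit} and using $0\le\dot aM\le\kappa H$, we get
$\dot X\le-\beta_nX+\kappa H$. For $\kappa\le\beta_n/2$ this gives
\begin{equation}\label{eq:X}
X/H\le e^{-\beta_n(t-T_2)/2}+2\kappa/\beta_n .
\end{equation}

Now apply Proposition~\ref{prop:lyapunov} with $u=U$. We have
$|u_i-U|\le\beta H$ and $|\dot U|\le\kappa VH/H_*$. For
$\kappa\le\min\{\beta,\gamma/(2P)\}$, inequality~\eqref{eq:D1} gives
\begin{equation}\label{eq:DH}
D/H^P\le C_3\bigl(e^{-\gamma(t-T_2)/2}+\beta^P\bigr),
\end{equation}
where $C_3$ does not depend on $\beta,\kappa,T_2,T_3$.

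Choose first $\beta$ small, then $\kappa$ small, and finally $T_3$ large.
By~\eqref{eq:X} and~\eqref{eq:DH}, this can be done independently of the
solution so that
\[
X\le\frac H{4n},\qquad C_2D^{1/P}\le\frac H{4n}\qquad\text{on }[T_3,T^*).
\]
Since $a\ge a_U$, it follows from~\eqref{eq:D2} that on this interval
\[
d_i\ge\frac{3H}{4n},\qquad h_i\ge d_i-C_2D^{1/P}\ge\frac H{2n}.
\]
By continuity, all $h_i$ and $d_i$ stay positive as long as the solution exists.

\emph{Step 3: decay.} For $t\ge T_3$, \eqref{eq:D2} gives
\[
\sum_{i=1}^nh_i\le L-a_UM+H=(\bar a-a_U)M+H\le Ce(t).
\]
The quantities $|\rho_U-\bar\rho|$, $|w_U-W(\bar\rho)|$, $|u_i-\bar u|$ and
$D^{1/P}$ are also at most $Ce(t)$. So~\eqref{eq:D2} implies~\eqref{eq:decay}
for $t\ge T_3$. For $t\le T_3$ the left side of~\eqref{eq:decay} is bounded by a
constant.

\emph{Step 4: global existence.} We have shown that $\dot y_i=u_i$ for a.e.\
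$t$. For $t\ge T_1$ we have $d_i\le\ell_i$, so $\dot\ell_i\ge-\beta\ell_i$.
Every closed-loop solution therefore satisfies
$\ell_i(t)\ge\ell_i(0)e^{-\beta t}$.

Apply Proposition~\ref{prop:local} repeatedly to the feedback
\eqref{eq:feedback}, truncated at $u_\sharp$, restarting also at $T_1$ and
$T_2$. The truncation is inactive along solutions, since they conserve mass. The
pieces can be concatenated by $\LL1$ continuity. By the lower bound on $\ell_i$,
finitely many of them cover any bounded time interval.
\end{proof}

\subsection{Waves Above the Threshold}

The waves used here are the jamitons of~\cite{Flynn,Greenberg,Seibold}. We
include their construction because both the period and the mean density must be
prescribed.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By~\eqref{eq:above}, $0<V_e(\bar\rho)<V$ and $\wm<W(\bar\rho)<\wM$. We use the
variable $p=1/\rho$ and put $\Psi(p)=\psi(1/p)$. Then $\Psi'>0$, and
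$\Psi''=\rho^3(\rho\psi)''<0$ near $\bar p=1/\bar\rho$. For $p_0$ near $\bar p$
define
\[
j=W(1/p_0)\Psi'(p_0)>0,\qquad c=V_e(1/p_0)-jp_0,\qquad
\Omega(p)=\frac{c+jp}{\Psi(p)} .
\]
The number $c$ is the value of $W(\rho\psi)'$ at $\rho=1/p_0$, so $c<0$
by~\ref{H3}.

A profile $p(x-ct)$ with $w=\Omega(p)$ has $\rho(v-c)=j$. It
solves~\eqref{eq:pde} wherever
\[
p'=\Gamma(p,p_0):=\frac{V_e(1/p)-c-jp}{\tau j\,p\,\Omega'(p)} .
\]
Both the numerator and $\Omega'$ vanish at $p=p_0$. Their derivatives there are
$-\rho^2W'\psi>0$ and $-\Omega\Psi''/\Psi>0$. Hence $\Gamma$ extends to a
continuous positive function near $(\bar p,\bar p)$.

For small $\delta>0$ let $p_-<p_0<p_+$ solve $\Omega(p_\pm)=\Omega(p_0)+\delta$.
Let the profile increase from $p_-$ to $p_+$, jump back to $p_-$, and repeat.
Across the jump, $w$ and $\rho(v-c)$ are continuous and $\rho$ increases. So the
jump is an entropy shock for the concave flux $f(\cdot,w)$, and
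\eqref{eq:E1}--\eqref{eq:E4} hold everywhere.

The period $\int_{p_-}^{p_+}dp/\Gamma$ is continuous in $(p_0,\delta)$, strictly
increasing in $\delta$, and tends to zero with $\delta$. Fix a small
$\epsilon>0$. For each large integer $K$ and all $|p_0-\bar p|\le\epsilon$,
there is thus a unique $\delta$, continuous in $p_0$, for which the period is
$L/K$. Moreover $p_+-p_-=O(1/K)$. The mean density is then larger than
$\bar\rho$ for $p_0=\bar p-\epsilon$ and smaller for $p_0=\bar p+\epsilon$, so
it equals $\bar\rho$ for some $p_0$. The resulting wave is within $O(1/K)$ of
$(\bar\rho,W(\bar\rho))$ in $\LL\infty$.

For large $K$, \eqref{eq:above} gives $\rho v<rV$ and $\rho>r$ everywhere. Hence
\[
\rho(v-\dot y)<r(V-\dot y)\qquad\text{for every }\dot y\ge0,
\]
and the flux constraint holds strictly along any AV trajectory. For any
measurable control, the ODE in~\eqref{eq:av} has a global solution. Indeed $v$
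is Lipschitz between the shocks, and the AV crosses them with relative speed at
least $|c|$. The wave is therefore an entropy solution.

Finally, let $F_\alpha(0)>q_{\min}(\bar\rho)$ and take
$W(\rho)=\wm+\epsilon(R-\rho)$. As $\epsilon\to0$, we have $\theta\to0$ and
$\bar\rho V_e(\bar\rho)\to q_{\min}(\bar\rho)$. So \ref{H5}, \ref{H6}
and~\eqref{eq:above} hold for small $\epsilon>0$.
\end{proof}

\section{Appendix: Pointwise Estimates}

We use the notation of Subsection~\ref{sse:decay}.

\begin{lemma}\label{le:pointwise}
There are $c_0,C_0>0$, independent of $L,\tau,n$, such that for all
$u\in[u_\flat,\bar u]$, all even $P\ge4$, all $\epsilon>0$ and all states with
$\rho\ge\rho_c$,
\begin{gather}
(\rho_c-r)\int_0^V(V-k)E_k\,dk\ge\frac{c_0}{P^3}\,s^P,\qquad
\int_0^V\bigl(1+V+|\lambda_k|\bigr)E_k\,dk\le C_0s^P,\label{eq:A1}\\
|\rho-\rho_u|\le C_0\bigl(s+|\omega|\bigr),\label{eq:A2}\\
\left|\int_{v_u}^vS(k)^{P-2}\,|g\,\partial_w\sigma_k|\,dk\right|
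\le C_0\bigl((\theta_1+\epsilon)s^P+\epsilon^{1-P}\omega^P\bigr),\label{eq:A3}\\
g\,\partial_w(\omega^P)\le-c_0\,\omega^P+C_0P(\theta_1s)^P.\label{eq:A4}
\end{gather}
The constants $\theta_1,c_0,C_0$ can be kept fixed as $\alpha\to0$. The
constants $c_0,C_0$ can also be kept fixed as $\delta_W\to0$, if
$\theta_1=2\theta+\delta_W$.
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ do not depend on $P$ or $\epsilon$. The function $G$
is bi-Lipschitz, and $v_u\in I_0$ by~\eqref{eq:vhat}. In particular $s\ge c$ at
free states, so $|\tilde v-v_u|\le Cs$ at all states. Since
$z\mapsto(\tilde v,w)$ is bi-Lipschitz, \eqref{eq:A2} follows.

Let $s>0$ and let $k$ lie between $v_u$ and $v$. Then $|\sigma_k|$ is comparable
with $|\tilde v-k|$, and
\[
c\,\bigl(s-S(k)\bigr)\le|\sigma_k|\le Cs,\qquad V-k\ge c\,\bigl(1-S(k)/s\bigr).
\]
The last inequality is clear for $k<v_u$. For $k>v_u$ it follows from
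$V-k\ge c\,(S(V)-S(k))$ and $S(V)\ge\max\{c,s\}$. The upper bound
in~\eqref{eq:A1} is now immediate. For the lower bound, substitute $\xi=S(k)$
and use
\[
\frac1s\int_0^s\xi^{P-2}(s-\xi)^2\,d\xi=\frac{2s^P}{(P-1)P(P+1)} .
\]

Next, $|g|\le|W(\rho)-w|\le\max|W'|\,|\rho-\rho_u|+C|\omega|$, so that
\begin{equation}\label{eq:g}
|g|\le C\bigl(\theta_1s+|\omega|\bigr).
\end{equation}
The left side of~\eqref{eq:A3} is at most $Cs^{P-1}|g|$. We conclude
by~\eqref{eq:g} and the inequality
$s^{P-1}|\omega|\le\epsilon s^P+\epsilon^{1-P}\omega^P$.

If $|\omega|<\theta_1s$, then~\eqref{eq:A4} follows from~\eqref{eq:g}. Suppose
instead that $|\omega|\ge\theta_1s$. Since $|\omega|\le\log(\wM/\wm)$, the
choice~\eqref{eq:K} forces $v\in I_1$. It also shows that $\xi=\log(v/v_u)$
satisfies $|\xi|\le s\le|\omega|/\theta_1$. We have
$\log\psi(\rho)-\log\psi(\rho_u)=\xi-\omega$. By Cauchy's mean value theorem,
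\[
\log\frac{W(\rho)}w=\Lambda(\xi-\omega)-\omega
=(1+\Lambda)\Bigl(\frac\Lambda{1+\Lambda}\,\xi-\omega\Bigr),
\]
where $\Lambda=W'\psi/(W\psi')$ is evaluated between $\rho$ and $\rho_u$.
By~\ref{H5}, $1+\Lambda=(W\psi)'/(W\psi')\ge c$, and by definition
$|\Lambda/(1+\Lambda)|\le\theta$. Hence
\[
\omega\log\frac{W(\rho)}w\le-c\Bigl(1-\frac\theta{\theta_1}\Bigr)\omega^2 .
\]
For $v\in I_1$, the function $g=\min\{V-v,\ v\,(W(\rho)/w-1)\}$ has the sign of
$\log(W(\rho)/w)$, and $|g|\ge c\,|\log(W(\rho)/w)|$. Thus
$\omega g\le-c\,\omega^2$, which gives~\eqref{eq:A4}.

Finally we check the uniformity. Apart from $V,\wm,\psi$, the constants depend
only on the intervals $I_0,I_1$, on lower bounds for $\rho_c-r$, $1+\Lambda$ and
$1-\theta/\theta_1$, and on upper bounds for $\wM$, $\max|W'|$ and
$\delta_W/\theta_1$. In both limits $u_\flat$ and $u_\sharp$ converge to points
of $(0,V)$, so $I_0$ and $I_1$ can be kept fixed. The remaining bounds are
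uniform by the choice of $\theta_1$.
\end{proof}

\end{document}
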